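\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OF}{\vec F}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\title{The exact range of positivity of the HOMFLYPT polynomial on the oriented Thompson group.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
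\maketitle

\begin{abstract}
We prove that an invariant of oriented links gives a positive definite function on the oriented Thompson group $\OF$ if and only if, up to a sign, it is reflection positive on all tangles. In particular we find all the complex parameters at which the normalised HOMFLYPT polynomial is positive definite on $\OF$. At the other parameters it is not a coefficient of any unitary representation. The unitary representations that do occur are irreducible and pairwise inequivalent.
\end{abstract}

\section{Introduction}

An element $g$ of Thompson's group $F$ is described by two planar rooted binary trees with the same number $n$ of leaves \cite{CFP}. Jones \cite{J17} turned such a pair into a link $\cL(g)$ by putting a crossing at every vertex. He also singled out a subgroup $\OF<F$ whose links come with an orientation, and every oriented link is obtained from it \cite{J17,A}. If $Q$ is an invariant of oriented links which is multiplied by $\delta\neq0$ when a distant unknot is added, then
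$$\varphi_Q(g)=\delta^{-n}Q(\cL(g))$$
is a well defined function on $\OF$.

Aiello and Conti \cite{AC} used statistical mechanical models to show that $\varphi_Q$ is positive definite for some evaluations of the link polynomials. Aiello, Conti and Jones \cite{ACJ} proved it for the HOMFLYPT polynomial at the roots of unity provided by Wenzl's work \cite{W}, and observed that their argument applies to any unitary TQFT. The argument rests on the positivity of an inner product on \emph{all} tangles, which looks like much more than is needed. Fewer than $4^n$ tangles come from trees with $n$ leaves, while the skein space containing them has dimension $n!$. These results leave open whether other parameters work. It is also asked in \cite{AC} which evaluations of the Jones polynomial lie in the Fourier--Stieltjes algebra $B(\OF)$, or in other spaces of multipliers.

Here we show that the sufficient condition of \cite{ACJ} is also necessary, for every $Q$ (Theorem \ref{general}). For the HOMFLYPT polynomial this determines the whole range of positivity. Apart from the constant function, it consists of the $SU(k)$ invariants at $e^{\pi i/r}$ and their classical limits. At all other parameters $\varphi_Q$ is not even a Herz--Schur multiplier, which answers the question about $B(\OF)$. The precise statement is Theorem \ref{main}.

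The proof also decides when the representations of \cite{ACJ} are irreducible or equivalent (Theorem \ref{irreducible}). Jones \cite{Jw} proved irreducibility and inequivalence for certain representations of $F$ built from a trivalent vertex, and suggested that all the representations of \cite{J17,J18} might be irreducible. See also \cite{SO3} for the quantum $SO(3)$ categories, and \cite{ABC}, where the same questions are raised for Temperley--Lieb algebras. A different connection with braids is made in \cite{LW}, where $\OF$ is embedded in a group containing all the braid groups.

We work in Jones' direct limit of spaces of tangles \cite{J18,ACJ}, and we borrow from \cite{Jw} the idea of taking weak limits of group elements. The new observation is that the operator which inserts a detached cup in a tangle is, up to a scalar, such a limit. Since this is an identity of links, it can be used before any positivity is known. Together with its adjoint and the group, this operator produces every tangle from the vacuum. An averaging argument then carries positivity from the group to all tangles.

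\section{Reflection positivity of the HOMFLYPT polynomial.}

By a \emph{link invariant} we mean a complex function $Q$ on isotopy classes of oriented links such that $Q(\emptyset)=1$ and $Q(L\sqcup O)=\delta Q(L)$. Here $O$ is a distant unknot and $\delta\ne0$ is the \emph{loop value}. We call $Q$ \emph{multiplicative} if $Q(L\#L')=\delta^{-1}Q(L)Q(L')$ for all connected sums. We put $Q^-(L)=(-1)^{|L|}Q(L)$, where $|L|$ is the number of components. This invariant has loop value $-\delta$.

Oriented tangles are morphisms between words in $\up$ and $\dn$, read from bottom to top. We write $xy$ for $x$ stacked on $y$, and $x\otimes y$ for juxtaposition. The tangle $x^*$ is the reflection of $x$ in a horizontal plane, with all orientations reversed. Thus $\gamma^*=\gamma^{-1}$ for a braid $\gamma$.

\begin{definition}
$Q$ is \emph{reflection positive} if the matrix $\big(Q(x_j^*x_i)\big)_{i,j}$ is positive semidefinite for every word $w$ and all tangles $x_1,\dots,x_m:\emptyset\to w$.
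\end{definition}

This forces $\delta>0$. Composing the $x_i$ with a fixed braid does not change the matrix. So it is enough to test, for every $n\geq1$, one word with $n$ letters of each kind. The empty word is then dealt with by adding a cup.

Let $a,z,\delta\in\mathbb C$ satisfy $a\delta\neq0$ and $z\delta=a-a^{-1}$. The HOMFLYPT polynomial $P=P_{a,z,\delta}$ is the link invariant with loop value $\delta$ such that
$$aP(L_+)-a^{-1}P(L_-)=zP(L_0).$$
We allow $z=0$, in which case $a=\pm1$ and $P(L)=\delta^{|L|}$. The invariant $P$ is multiplicative, and
\begin{equation}\label{sym}
P_{-a,-z,\delta}=P_{a,z,\delta},\qquad P_{a,-z,-\delta}=P^-_{a,z,\delta}.
\end{equation}

The next result is essentially due to Ocneanu and Wenzl, see \cite{W,J87}. We include the proof of necessity because we need it for all complex parameters.

\begin{proposition}\label{wenzl}
$P$ is reflection positive if and only if one of the following holds:
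\begin{enumerate}
\item $\delta=1$;
\item $z=0$ and $\delta$ is a positive integer;
\item $(a,z)=\pm\big(e^{\pi ik/r},\,2i\sin(\pi/r)\big)$ for integers $k,r$ with $2\le k\le r-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a braid $\gamma$ on $n$ strings, with closure $\hat\gamma$, put $\tau(\gamma)=\delta^{-n}P(\hat\gamma)$. This is a trace on the infinite braid group. Let $\sigma_i$ be the standard generators and $h_i=a\sigma_i$. Then $\tau$ factors through the Hecke relation $h_i-h_i^{-1}=z$, and
\begin{equation}\label{markov}
\tau(xh_m^{\pm1}y)=a^{\pm1}\delta^{-1}\tau(xy)
\end{equation}
for $x,y$ in the algebra of braids on $m$ strings. Write $z=s-s^{-1}$ and $[m]=(s^m-s^{-m})/z$, with $[m]=m$ if $s=1$. If $[2]\neq0$, the elements $e_i=(s-h_i)/[2]$ are idempotents in the Hecke algebra.

In case 1 we have $P\equiv1$. In case 2, $P(y^*x)$ is the inner product of the tensors in $(\mathbb C^\delta)^{\otimes 2n}$ defined by the strings of $x$ and $y$. In case 3 we may take $s=e^{\pi i/r}$ and $a=s^k$, so that $\delta=[k]$ and $\tau(e_i)=[k-1]/([2][k])$. Wenzl \cite[\S3]{W} proved that the Markov trace with this weight is positive for the involution $e_i^*=e_i$, which is the involution $\sigma_i^*=\sigma_i^{-1}$. Modulo the skein relation, tangles $\up^n\to\up^n$ are linear combinations of braids. Hence $P$ is reflection positive, as in \cite[Proposition 2.1]{ACJ}.

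Conversely, let $P$ be reflection positive. Then $\tau$ is positive definite. We work in its GNS representation, where the $\sigma_i$ are unitary, the Hecke relation holds and $\tau$ is faithful. Since $\tau(\sigma_1)=1/\delta$ we have $\delta\geq1$. Assume $\delta>1$. Then $\sigma_1$ is not a scalar, so the roots $s/a$ and $-1/(sa)$ of its quadratic equation are distinct and of modulus one. By \eqref{sym} we may assume that $|a|=1$ and $s=e^{i\vartheta}$ with $0\le\vartheta<\pi/2$, and that $a=1$ if $\vartheta=0$.

As long as $(m+1)\vartheta<\pi$, the usual antisymmetrisers are given by $p_1=1$ and
$$[m+1]\,p_{m+1}=s^mp_m-[m]\,p_mh_mp_m .$$
The element $p_{m+1}$ is a central idempotent of the $*$-algebra generated by $\sigma_1,\dots,\sigma_m$. So it is a projection and $\tau(p_{m+1})\geq0$. By \eqref{markov},
\begin{equation}\label{rec}
[m+1]\,\delta\,\tau(p_{m+1})=(s^m\delta-[m]a)\,\tau(p_m).
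\end{equation}
If $\vartheta=0$ the factor on the right is $\delta-m$, so $\delta$ must be an integer.

If $\vartheta>0$, put $r=\pi/\vartheta>2$. Since $\delta>1$ we can write $a=e^{ik\vartheta}$ with $k$ real and $1<k<r-1$. The factor in \eqref{rec} is then $\sin((k-m)\vartheta)/\sin\vartheta$. If $k\notin\mathbb Z$, it is positive for $m<\lceil k\rceil$ and negative for $m=\lceil k\rceil$. Therefore
$$k\notin\mathbb Z\ \Longrightarrow\ r\le\lceil k\rceil+1 .$$
Replacing $h_i$ by $-h_i^{-1}$ gives the same implication for $l=r-k$. Now if $k\notin\mathbb Z$ then $1<l<2$, and the implication for $l$ gives $r\le3$. The same is true with $k$ and $l$ exchanged. So we are in case 3 unless $r\le3$.

Suppose $r\le 3$, so that $\lambda=[2]^{-2}\geq1$. The $e_i$ are projections, and the braid relation says that
$$y:=e_1e_2e_1-\lambda e_1=e_2e_1e_2-\lambda e_2 .$$
Thus $e_1y=e_2y=y$ and $y^2=(1-\lambda)y$. On the range of $e_1$, the spectrum of $e_1e_2e_1=y+\lambda e_1$ therefore lies in $\{\lambda,1\}$, whence $e_1e_2e_1\geq e_1$. By \eqref{markov}, $\tau(e_1)^2=\tau(e_1e_2e_1)\geq\tau(e_1)$. But $0<\tau(e_1)<1$ because $\sigma_1$ is not a scalar, a contradiction.
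\end{proof}

\section{The group $\OF$ and its action on tangles.}

Fix $\delta>0$. From now on morphisms are complex linear combinations of oriented tangles, modulo the relation that a distant unknot equals $\delta$. The operation $*$ is extended antilinearly. No skein relation is imposed.

Put $Y_+=\up\dn$ and $Y_-=\dn\up$. For a word $\rho=\rho_1\cdots\rho_n$ in the signs $\pm$, let $Y_\rho=Y_{\rho_1}\cdots Y_{\rho_n}$ and $V_\rho=\Hom(\emptyset,Y_\rho)$. We write $1_\rho$ for the identity of $Y_\rho$, and just $1$ for an identity which is clear from the context.

Let $u_\eps\in V_\eps$ be $\delta^{-1/2}$ times a cup. Let $c$ be the crossing of two adjacent strings, of any orientations, in which the string from the lower right passes over. Let $c_j$ be this crossing applied to strings $j$ and $j+1$. Define
$$R_\eps=c_2(1_\eps\otimes u_{-\eps}):\ Y_\eps\to Y_\eps Y_{-\eps}.$$
Let $\Delta_\eps:Y_\eps\to Y_\eps Y_\eps$ consist of $u_{-\eps}$ placed between the two strings of $Y_\eps$. The following identities are immediate from the Reidemeister moves:
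\begin{gather}
u_\eps^*u_\eps=1,\qquad c^{\pm1}u_\eps=u_{-\eps},\qquad (u_\eps^*\otimes1)c_2^{\pm1}(1_\eps\otimes u_{-\eps})=\delta^{-1}c^{\mp1},\label{id1}\\
R_\eps^*R_\eps=1_\eps,\qquad (1_\eps\otimes u_{-\eps}^*)R_\eps=\delta^{-1}1_\eps,\qquad R_\eps=c_3^{-1}\Delta_\eps.\label{id2}
\end{gather}

We now recall the construction of \cite{ACJ}. Forests are planar and binary, and are composed and juxtaposed like tangles. Signs on the roots of a forest propagate to its leaves: a caret turns $\eps$ into $\eps,-\eps$. Let $\sigma(T)$ be the word on the leaves of a tree $T$ whose root has sign $+$. Every word beginning with $+-$ is of this form \cite[\S3]{ACJ}. The group $\OF$ consists of the pairs of trees $(S,T)$ with $\sigma(S)=\sigma(T)$, modulo $(S,T)\sim(fS,fT)$ for forests $f$. The product is $(S,T)(T,U)=(S,U)$.

Replacing each caret of a signed forest $f$ by the appropriate $R_\eps$ gives a morphism $\Phi(f)$. The map $\Phi$ respects composition and $\otimes$, and $\Phi(f)^*\Phi(f)=1$. If $S$ and $T$ have $n$ leaves then
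\begin{equation}\label{link}
u_+^*\Phi(S)^*\Phi(T)u_+=\delta^{-n}\cL(S,T),
\end{equation}
where $\cL(S,T)$ is Jones' oriented link. Our picture differs from that of \cite{ACJ} in that the root string has been bent to the left. The opposite convention for $c$ gives the mirror image, which affects none of our statements. Adding a common caret to $S$ and $T$ adds a distant unknot. So $\varphi_Q(S,T)=\delta^{-n}Q(\cL(S,T))$ is a function on $\OF$ for a link invariant with any loop value $\delta\neq0$.

Consider the direct limit of the spaces $V_{\sigma(T)}$. Its elements are the classes $[T,x]$, with $x\in V_{\sigma(T)}$ and $[T,x]=[fT,\Phi(f)x]$. It carries the $V_\emptyset$-valued form
$$\big([T,x],[T,y]\big)=y^*x,$$
which satisfies $(\xi,\eta)^*=(\eta,\xi)$. Let $\cV$ be the quotient of the direct limit by the kernel of this form. Any operator on the direct limit which has an adjoint descends to $\cV$, and adjoints on $\cV$ are unique.

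The formula $\pi(S,T)[T,x]=[S,x]$ defines an action of $\OF$ on $\cV$ preserving the form. The vacuum is $\Omega=[\,|\,,u_+]$, where $|$ is the tree with one leaf. For an invariant $Q$ with loop value $\delta$ we put $\langle\xi,\eta\rangle_Q=Q\big((\xi,\eta)\big)$. By \eqref{link},
\begin{equation}\label{coef}
\varphi_Q(g)=\langle\pi(g)\Omega,\Omega\rangle_Q .
\end{equation}

Let $v_m$ be the right vine with $m$ carets, so that $v_0=|$ and $v_{m+1}=(\,|\otimes v_m)v_1$. Everything that follows depends on the next computation.

\begin{lemma}\label{vine}
Give the root the sign $\eps$. For $m\geq1$ and $\eps'=(-1)^{m+1}\eps$,
$$D_m:=(\Phi(v_m)^*\otimes1_{\eps'})\,\Phi(v_{m+1})=\delta^{-1}\,1_\eps\otimes u_{\eps'} .$$
\end{lemma}

\begin{proof}
We have $D_1=(R_\eps^*\otimes1)(1_\eps\otimes R_{-\eps})R_\eps$. The middle factor does not touch the first three strings, so the crossings $c_2^{-1}$ and $c_2$ of the outer factors cancel. By \eqref{id1},
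$$D_1=1_\eps\otimes\big((u_{-\eps}^*\otimes1)R_{-\eps}u_{-\eps}\big)=\delta^{-1}1_\eps\otimes c^{-1}u_{-\eps}=\delta^{-1}1_\eps\otimes u_\eps .$$
Moreover $D_{m+1}=(R_\eps^*\otimes1)(1_\eps\otimes D_m)R_\eps$, where $D_m$ has root sign $-\eps$. The claim follows by induction, since $R_\eps^*R_\eps=1$.
\end{proof}

As a first consequence, nothing is lost by assuming $\delta>0$.

\begin{lemma}\label{real}
For every link invariant $Q$ we have $\varphi_{Q^-}=\varphi_Q$. If $\varphi_Q$ is positive definite then the loop value of $Q$ is real.
\end{lemma}

\begin{proof}
The oriented smoothing of all the $2n-2$ crossings of $\cL(S,T)$ gives $n$ circles, and each smoothing changes the number of components by one. So $|\cL(S,T)|\equiv n\pmod 2$, which is the first claim (cf.\ \cite{AC}).

For even $j\le N$ let $T_j$ be $v_{j+1}$ with $v_{N-j}$ grafted on its next to last leaf. These trees have $N+2$ leaves and the same signs. For $i<j$ we cancel the common vine $v_{N-j}$ and use Lemma \ref{vine} and \eqref{id2} to get
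$$\Phi(T_i)^*\Phi(T_j)=\Phi(v_i)^*\big(1\otimes R_+^*D_{j-i}\big)\Phi(v_i)=\delta^{-2}1_+ .$$
This computation uses only isotopies and the removal of distant unknots. It says that $\cL(T_i,T_j)$ is the unlink with $N$ components when $i\neq j$.

Now let $Q$ have any loop value $\delta\ne0$, and put $g_j=(T_0,T_j)$. The matrix $\big(\varphi_Q(g_i^{-1}g_j)\big)$ has entries $1$ on the diagonal and $\delta^{-2}$ elsewhere. Its size $m$ is as large as we like, and it has the eigenvalue $1+(m-1)\delta^{-2}$. So positive definiteness forces $\delta^{-2}>0$.
\end{proof}

We also need to know which tangles can be made from $R_\pm$ and $u_\pm$. Put $b_\eps=R_\eps u_\eps=c_2(u_\eps\otimes u_{-\eps})$. Commuting $c_2^{-1}$ with $c_4$ and using the last identity of \eqref{id1} twice, we find
$$(b_\eps^*\otimes1_\eps)(1_\eps\otimes b_{-\eps})=(\delta^{-1}c^{-1})(\delta^{-1}c)=\delta^{-2}1_\eps .$$
Let $\bar\rho$ be the word $\rho$ read backwards with all signs changed. Define $b_\rho\in V_{\rho\bar\rho}$ by nesting: $b_\emptyset=1$ and $b_{\eps\rho}=(1_\eps\otimes b_\rho\otimes1_{-\eps})b_\eps$. By induction on the length $|\rho|$,
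\begin{equation}\label{zigzag}
(b_\rho^*\otimes1_\rho)(1_\rho\otimes b_{\bar\rho})=\delta^{-2|\rho|}1_\rho .
\end{equation}

\begin{proposition}\label{generate}
Let $\cB$ be a family of subspaces of the spaces $\Hom(Y_\rho,Y_{\rho'})$ which contains the identities and is closed under composition and $\otimes$. Suppose that $\cB$ contains $R_\pm$ and $u_\pm$, and that it contains $\zeta^*$ whenever it contains $\zeta\in V_\rho$. Then $\cB$ contains every $V_\rho$.
\end{proposition}

\begin{proof}
Clearly $b_\rho\in\cB$. If $A:Y_\rho\to Y_{\rho'}$ is in $\cB$, so is $\zeta=(A\otimes1)b_\rho$. By \eqref{zigzag}, so is
$$A^*=\delta^{2|\rho|}(\zeta^*\otimes1_\rho)(1_{\rho'}\otimes b_{\bar\rho}).$$
Thus $\cB$ is closed under $*$. By \eqref{id1} it contains $c^{-1}=\delta(u_\eps^*\otimes1)R_\eps$, and hence both crossings $c^{\pm1}:Y_\eps\to Y_{-\eps}$. It then contains $\Delta_\eps=c_3R_\eps$, as well as
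$$c_2=\delta\,(1_\eps\otimes\Delta_{-\eps}^*)(R_\eps\otimes1_{-\eps})\in\End(Y_\eps Y_{-\eps}).$$

We claim that $\cB$ contains the group $H$ of all braids from $Y_+^{N}$ to itself. For $1\le j\le 2N-2$ it contains the braids
$$c_j^{\mp1}c_{j+1}c_j^{\pm1}=c_{j+1}^{\pm1}c_jc_{j+1}^{\mp1},$$
as one sees from the left side for odd $j$ and from the right side for even $j$. These are the half twists exchanging the points $j$ and $j+2$ along an arc passing on either side of $j+1$.

Join the points in the order $2N-1,\dots,3,1,2,4,\dots,2N$ by a simple arc. Use semicircles on one side of the axis for the odd points, the segment $[1,2]$, and semicircles on the other side for the even points. The half twists $d_1,\dots,d_{2N-1}$ along the consecutive pieces of this arc form a system of Artin generators. We have seen that $\cB$ contains $d_i^{\pm1}$ for $i\ne N$, and it contains $d_N^{\pm2}=c_1^{\pm2}$.

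These elements generate $H$. Indeed they realise all permutations of the odd points and of the even points. They also give the standard generators
$$(d_{j-1}\cdots d_{i+1})\,d_i^2\,(d_{j-1}\cdots d_{i+1})^{-1},\qquad i<j,$$
of the pure braid group. This is clear unless $i\le N<j$, and in that case the generator equals $wd_N^2w^{-1}$ with $w=(d_{j-1}\cdots d_{N+1})(d_i^{-1}\cdots d_{N-1}^{-1})$. The claim is proved.

Finally take a tangle $\emptyset\to Y_+^n$. Pull its local minima to the bottom and its local maxima to the top right, and turn over any cup or cap with the wrong orientation. Up to a power of $\delta^{1/2}$ it becomes
$$\big(1\otimes(u_+^*)^{\otimes m}\big)\,\gamma\,u_+^{\otimes(n+m)}\qquad\text{with }\gamma\in H,$$
so it lies in $\cB$. The invertible morphisms $c:Y_+\to Y_-$ take care of the other words $\rho$.
\end{proof}

\section{The insertion operators.}

\begin{definition}
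Let $\cS$ be the set of linear operators $A$ on $\cV$ which have an adjoint and satisfy the following condition. For every finite set $E\subset\cV$ there is $g\in\OF$ such that
$$(A\xi,\eta)=(\pi(g)\xi,\eta)\qquad\text{for all }\xi,\eta\in E.$$
Let $\cA$ be the linear span of $\cS$.
\end{definition}

\begin{lemma}
$\cA$ is a $*$-algebra containing $\pi(\OF)$.
\end{lemma}

\begin{proof}
If $g$ works for $A$ on $E$, then $g^{-1}$ works for $A^*$. Given $A,B\in\cS$, choose $g$ for $A$ on $E\cup BE$, and then $h$ for $B$ on $E\cup\pi(g^{-1})E$. For $\xi,\eta\in E$,
$$(AB\xi,\eta)=(B\xi,\pi(g^{-1})\eta)=(\pi(gh)\xi,\eta).\qedhere$$
\end{proof}

For each word $\omega$ beginning with $+-$ fix a tree $T_\omega$ with $\sigma(T_\omega)=\omega$. Let $\alpha,\rho,\beta$ be words, with $\alpha$ beginning with $+-$, and let $\zeta\in V_\rho$. The \emph{insertion of $\zeta$ between $\alpha$ and $\beta$} is the operator
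$$I_{\alpha,\beta}(\zeta)\,[(f\otimes f')T_{\alpha\beta},\,x]=[(f\otimes1\otimes f')T_{\alpha\rho\beta},\,(1\otimes\zeta\otimes1)x].$$
Here $f$ and $f'$ are forests with roots $\alpha$ and $\beta$, the trivial forest $1$ has roots $\rho$, and $\zeta$ is placed between the leaves of $f$ and those of $f'$. The definition is compatible with enlarging $f$ and $f'$ because $\Phi$ respects $\otimes$. The adjoint is
$$I_{\alpha,\beta}(\zeta)^*[(f\otimes t\otimes f')T_{\alpha\rho\beta},\,y]=[(f\otimes f')T_{\alpha\beta},\,(1\otimes\zeta^*\Phi(t)^*\otimes1)y],$$
where $t$ is any forest with roots $\rho$. It is well defined because $\Phi$ takes forests to isometries. Note that $I_{\alpha,\beta}(u_\eps)$ is an isometry.

\begin{lemma}\label{cup}
$\delta^{-1}I_{\alpha,\beta}(u_\eps)\in\cS$.
\end{lemma}

\begin{proof}
Let $f,t,f'$ be forests with roots $\alpha,\eps,\beta$, made of complete binary trees of depth $N$. Put
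$$T=(f\otimes f')T_{\alpha\beta},\qquad S=(f\otimes|\otimes f')T_{\alpha\eps\beta},\qquad S'=(f\otimes t\otimes f')T_{\alpha\eps\beta}.$$
Let $\kappa$ be the sign of the last leaf of $f$, and choose $m\in\{1,2\}$ with $(-1)^{m+1}\kappa=\eps$. Obtain $\tilde T$ from $T$ by grafting $v_{m+1}$ on the last leaf of $f$. Obtain $\tilde S$ from $S$ by grafting $v_m$ on the last leaf of $f$. The choice of $m$ gives $\sigma(\tilde S)=\sigma(\tilde T)$, so $g_N=(\tilde S,\tilde T)\in\OF$.

Let $\xi=[T,x]$ and $\eta=[S',y]$. Then $\pi(g_N)\xi=[\tilde S,(1\otimes\Phi(v_{m+1})\otimes1)x]$. Grafting $t$ on $\tilde S$ and $v_m$ on $S'$ produces the same tree. So by Lemma \ref{vine},
\begin{align*}
(\pi(g_N)\xi,\eta)&=y^*\Big(1\otimes\big(\Phi(v_m)^*\otimes\Phi(t)\big)\Phi(v_{m+1})\otimes1\Big)x\\
&=\delta^{-1}y^*\big(1\otimes\Phi(t)u_\eps\otimes1\big)x=\delta^{-1}\big(I_{\alpha,\beta}(u_\eps)\xi,\eta\big).
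\end{align*}
For large $N$, every vector in a given finite set is represented both on $T$ and on $S'$.
\end{proof}

\begin{proposition}\label{insert}
Every insertion $I_{\alpha,\beta}(\zeta)$ belongs to $\cA$.
\end{proposition}

\begin{proof}
Let $C_\rho$ be the space of those $\zeta\in V_\rho$ all of whose insertions lie in $\cA$. It contains $1$ if $\rho$ is empty, and $u_\eps\in C_\eps$ by Lemma \ref{cup}. The definitions give the following three identities.
\begin{itemize}
\item If $\zeta\in V_\rho$ and $t$ is a forest with roots $\rho$ and leaves $\rho'$, then
$$I_{\alpha,\beta}(\Phi(t)\zeta)=\pi\big(T_{\alpha\rho'\beta},(1\otimes t\otimes1)T_{\alpha\rho\beta}\big)\,I_{\alpha,\beta}(\zeta).$$
\item If $\zeta\in V_{\rho\rho'}$ and $\chi\in V_\nu$, then
$$I_{\alpha,\beta}\big((1_\rho\otimes\chi\otimes1_{\rho'})\zeta\big)=I_{\alpha\rho,\rho'\beta}(\chi)\,I_{\alpha,\beta}(\zeta).$$
\item If $\zeta\in V_{\rho\nu\rho'}$ and $\chi\in V_\nu$, then
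$$I_{\alpha,\beta}\big((1_\rho\otimes\chi^*\otimes1_{\rho'})\zeta\big)=I_{\alpha\rho,\rho'\beta}(\chi)^*\,I_{\alpha,\beta}(\zeta).$$
\end{itemize}
Let $\cB$ consist of the morphisms $A:Y_\nu\to Y_{\nu'}$ such that $1_\rho\otimes A\otimes1_{\rho'}$ maps $C_{\rho\nu\rho'}$ into $C_{\rho\nu'\rho'}$ for all $\rho,\rho'$. This family is closed under composition and $\otimes$. The first identity gives $R_\pm\in\cB$. The second, together with $1\in C_\emptyset$, gives $\cB\cap V_\nu=C_\nu$. The third gives $\chi^*\in\cB$ for $\chi\in C_\nu$. By Proposition \ref{generate}, $C_\nu=V_\nu$ for all $\nu$.
\end{proof}

By inserting one tangle and removing another we can now act on all the strings except the first.

\begin{proposition}\label{local}
Let $T$ be a tree with $\sigma(T)=(+,\rho)$, so that $Y_{\sigma(T)}=\up\dn Y_\rho$. There is a multiplicative, $*$-preserving map $\Lambda_T:\End(\dn Y_\rho)\to\cA$ such that
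$$\Lambda_T(B)[T,x]=[T,(1_\up\otimes B)x]\qquad\text{for all }x\in V_{\sigma(T)}.$$
\end{proposition}

\begin{proof}
Obtain $T'$ from $T$ by adding a caret on the first leaf, twice in succession. Then $\sigma(T')=\alpha\nu$ with $\alpha=(+,-)$ and $\nu=(-,\rho)$. For $D\in\End(Y_\nu)$ define
$$M(D)[(f\otimes t)T',y]=[(f\otimes1)T',(1\otimes D\Phi(t)^*)y],$$
where $f$ and $t$ have roots $\alpha$ and $\nu$. The map $M$ is multiplicative and preserves $*$. With $g=(T_{\alpha\nu},T')$, the identity \eqref{zigzag} gives
$$M(D)=\delta^{2|\nu|}\,\pi(g^{-1})\,I_{\alpha,\nu}(b_\nu)^*\,I_{\alpha\nu,\emptyset}\big((1_{\bar\nu}\otimes D)b_{\bar\nu}\big)\,\pi(g).$$
So $M(D)\in\cA$ by Proposition \ref{insert}.

Now $Y_\nu=\dn\up Y_\rho$, so we may set $B'=c_1^{-1}(1_\up\otimes B)c_1\in\End(Y_\nu)$ and $\Lambda_T(B)=M(B')$. From $R_+=c_3^{-1}\Delta_+$ we get
$$(1_+\otimes B')(R_+\otimes1_\rho)=(R_+\otimes1_\rho)(1_\up\otimes B).$$
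The second added caret lies to the left of $Y_\nu$, so it commutes with $B'$. The formula for $\Lambda_T(B)[T,x]$ follows.
\end{proof}

\begin{corollary}\label{cyclic}
$\cA\Omega=\cV$. Moreover, for every tree $T$ there is $p_T=p_T^*=p_T^2\in\cA$ such that $p_T[T,x]=[\,|\,,\Phi(T)^*x]$ for all $x\in V_{\sigma(T)}$.
\end{corollary}

\begin{proof}
No $R_\eps$ touches the first string, so $\Phi(T)=1_\up\otimes X_T$ with $X_T^*X_T=1_\dn$. By bending the first string, any $x\in V_{\sigma(T)}$ can be written as $(1_\up\otimes X)u_+$. Since $\Omega=[T,(1_\up\otimes X_T)u_+]$, we get $[T,x]=\Lambda_T(XX_T^*)\Omega$. For the second claim take $p_T=\Lambda_T(X_TX_T^*)$.
\end{proof}

\section{The positive definite functions.}

\begin{theorem}\label{general}
Let $Q$ be any link invariant. The function $\varphi_Q$ is positive definite on $\OF$ if and only if $Q$ or $Q^-$ is reflection positive.
\end{theorem}

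\begin{proof}
By Lemma \ref{real} we may assume that $\delta>0$. If $Q$ is reflection positive then $\langle\ ,\ \rangle_Q$ is positive semidefinite, and $\varphi_Q$ is positive definite by \eqref{coef}. This is the argument of \cite{ACJ}.

Conversely, suppose that $\varphi_Q$ is positive definite, and let $\xi\in\cV$. By Corollary \ref{cyclic}, $\xi=\sum_i\lambda_iA_i\Omega$ for finitely many $\lambda_i\in\mathbb C$ and $A_i\in\cS$. By the definition of $\cS$ we can choose, one after the other, vectors
$$w_k=\sum_i\lambda_i\,\pi(g_{i,k})\Omega,\qquad k=1,2,\dots,$$
such that $(w_k,\eta)=(\xi,\eta)$ for all $\eta\in\{\xi,w_1,\dots,w_{k-1}\}$. For $l<k$,
$$(w_k,w_l)=(\xi,w_l)=(w_l,\xi)^*=(\xi,\xi)^*=(\xi,\xi).$$
Applying $*$ gives the same value for $(w_l,w_k)$.

The form $\langle\ ,\ \rangle_Q$ is positive semidefinite on the span of $\pi(\OF)\Omega$, and $|\varphi_Q|\le1$. So $0\le\langle w_k,w_k\rangle_Q\le(\sum_i|\lambda_i|)^2$ for all $k$, and
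$$0\le\Big\langle\sum_{k=1}^Nw_k,\sum_{k=1}^Nw_k\Big\rangle_Q=\sum_{k=1}^N\langle w_k,w_k\rangle_Q+N(N-1)\langle\xi,\xi\rangle_Q .$$
Dividing by $N^2$ and letting $N\to\infty$ gives $\langle\xi,\xi\rangle_Q\geq0$. Thus $Q(x^*x)\geq0$ for every tree $T$ and every $x\in V_{\sigma(T)}$. As $T$ may have any number of leaves, $Q$ is reflection positive.
\end{proof}

Recall that a function $\varphi$ on a group is a \emph{Herz--Schur multiplier} if the finite matrices $\big(\varphi(g_i^{-1}g_j)\big)$ have uniformly bounded norms as Schur multipliers. We write $\|\varphi\|$ for the supremum of these norms. Every coefficient of a uniformly bounded representation on a Hilbert space is such a multiplier, and in particular so is every element of the Fourier--Stieltjes algebra.

\begin{proposition}\label{schur}
If $Q$ is multiplicative and $\varphi_Q$ is a Herz--Schur multiplier, then $\varphi_Q$ is positive definite.
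\end{proposition}

\begin{proof}
We use the standard tensor power trick. The tree $v_2$ has signs $+,-,+$. Grafting the trees of $g$ on its first leaf and those of $h$ on its third leaf defines a homomorphism $\iota:\OF\times\OF\to\OF$. The link of $\iota(g,h)$ is a connected sum of $\cL(g)$, $\cL(h)$ and the unlink with three components. Hence $\varphi_Q(\iota(g,h))=\varphi_Q(g)\varphi_Q(h)$.

Tensoring matrices now gives $\|\varphi_Q\|^2\le\|\varphi_Q\|$, so $\|\varphi_Q\|\le1$. Since $\varphi_Q(e)=1$, Schur multiplication by $\big(\varphi_Q(g_i^{-1}g_j)\big)$ is a unital contraction, and is therefore a positive map. Apply it to the matrix whose entries are all $1$.
\end{proof}

Combining Theorem \ref{general}, Propositions \ref{wenzl} and \ref{schur}, and \eqref{sym}, we obtain the full range for the HOMFLYPT polynomial.

\begin{theorem}\label{main}
Let $a,z,\delta\in\mathbb C$ with $a\delta\ne0$ and $z\delta=a-a^{-1}$. Put $\varphi(g)=\delta^{-n}P_{a,z,\delta}(\cL(g))$, where $n$ is the number of leaves of $g\in\OF$. The following are equivalent.
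\begin{enumerate}
\item $\varphi$ is positive definite on $\OF$.
\item $\varphi$ belongs to $B(\OF)$.
\item $\varphi$ is a Herz--Schur multiplier of $\OF$.
\item Either $\delta=\pm1$; or $z=0$ and $\delta\in\mathbb Z$; or
$$a=\pm e^{\pi ik/r},\qquad z=\pm2i\sin(\pi/r)$$
for integers $2\le k\le r-2$ and any choice of the two signs.
\end{enumerate}
\end{theorem}

The Jones polynomial is the case $a=t^{-1}$, $z=t^{1/2}-t^{-1/2}$, $\delta=-t^{1/2}-t^{-1/2}$.

\begin{corollary}\label{jones}
Let $t\neq0,-1$. The normalised Jones polynomial at $t$ is positive definite on $\OF$ if and only if it lies in $B(\OF)$, if and only if $t=1$ or $t=e^{\pm2\pi i/r}$ for an integer $r\geq3$.
\end{corollary}

\begin{remark}
For $g\in\OF$ the diagram of $\cL(g)$ has writhe zero. So the normalised Kauffman bracket on $F$, with variable $A$, restricts on $\OF$ to the normalised Jones polynomial at $t=A^{-4}$. Hence it too can be positive definite only at the values in Corollary \ref{jones}.
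\end{remark}

\section{Irreducibility.}

Let $Q$ be reflection positive. Separating and completing $\cV$ with respect to $\langle\ ,\ \rangle_Q$ gives a Hilbert space $\cH_Q$ and a unitary representation $\pi_Q$ of $\OF$. This is the representation of \cite{ACJ} on the whole direct limit, not just on the subspace generated by the vacuum.

\begin{theorem}\label{irreducible}
Let $Q$ and $Q'$ be reflection positive link invariants.
\begin{enumerate}
\item The vacuum is cyclic for $\pi_Q$.
\item $\pi_Q$ is irreducible if and only if $Q$ is multiplicative.
\item If $Q$ and $Q'$ are multiplicative, then $\pi_Q\cong\pi_{Q'}$ if and only if $Q=Q'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A\in\cS$, and for each finite $E\subset\cV$ choose $g_E$ as in the definition of $\cS$. The net $\pi_Q(g_E)$ converges weakly to a contraction which agrees with $A$ on $\cV$. So $\cA$ is represented in the von Neumann algebra $\mathcal M=\pi_Q(\OF)''$, and part 1 follows from Corollary \ref{cyclic}.

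Let $p$ be the orthogonal projection onto the closure $\cH_0$ of $\{[\,|\,,y]:y\in V_+\}$. Then $p[T,x]=[\,|\,,\Phi(T)^*x]=p_T[T,x]$. The $p_T$ are projections, and every vector of $\cV$ is represented on all large trees. Hence $p_T\to p$ strongly, and $p\in\mathcal M$.

The algebra $\End(\dn)$ is commutative, its product being connected sum. The map $K\mapsto(1_\up\otimes K)u_+$ identifies $\cH_0$ with the GNS space of the state $K\mapsto\delta^{-1}Q(\hat K)$ on this algebra, where $\hat K$ is the closure of $K$. So $\dim\cH_0=1$ exactly when $Q$ is multiplicative. In that case $\mathcal M$ contains the rank one projection onto a cyclic vector, and $\pi_Q$ is irreducible.

In general $p\,\pi_Q(S,T)\,p$ acts on $\cH_0$ as multiplication by $X_S^*X_T\in\End(\dn)$, in the notation of the proof of Corollary \ref{cyclic}. So $p\mathcal Mp$ is abelian. If $\pi_Q$ is irreducible this forces $\dim\cH_0=1$, and part 2 is proved.

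For part 3, let $U$ be a unitary intertwiner. The elements $g_N$ in the proof of Lemma \ref{cup} do not depend on $\delta$, and $\pi_Q(g_N)$ converges weakly to an operator of norm $1/\delta$. So $Q$ and $Q'$ have the same loop value, and hence the same algebra $\cA$. Passing to weak limits, $U$ intertwines the two actions of $\cA$, and then also the two projections $p$. Thus $U\Omega$ is a multiple of $\Omega$, and
$$\langle A\Omega,\Omega\rangle_Q=\langle A\Omega,\Omega\rangle_{Q'}\qquad\text{for all }A\in\cA .$$
Given a link $L$, Corollary \ref{cyclic} provides $A\in\cA$ with $A\Omega=[\,|\,,L\otimes u_+]$. This yields $Q(L)=Q'(L)$.
\end{proof}

\begin{corollary}
The HOMFLYPT representations of $\OF$, indexed by the positive integers $\delta$ (with $z=0$) and by the pairs $(k,r)$ with $2\le k\le r-2$, are irreducible and pairwise inequivalent.
\end{corollary}

\begin{proof}
We only have to see that the invariants are distinct. The value of $P$ on the positive Hopf link is $1+a^{-2}(\delta^2-1)$. So $P$ determines $\delta$, and also $a^2$ when $\delta>1$. If $a^2\ne1$, these determine $k/r$ and $\sin(\pi/r)=\delta^{-1}\sin(\pi k/r)$.
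\end{proof}

\begin{remark}
Consider the representation of $F$ defined in \cite{J17} by the Kauffman bracket crossing in the Temperley--Lieb planar algebra with $\delta=2\cos(\pi/r)$, $r\geq4$. The bracket, corrected by the writhe, maps each $V_\rho$ onto the corresponding Temperley--Lieb space. Indeed, after applying $c$ to every $Y_-$ the boundary orientations alternate, and then every planar diagram can be oriented. It sends $R_+$ and $R_-$ to the normalised crossing times one and the same phase, which can be absorbed in the direct limit. So the restriction of this representation to $\OF$ is a HOMFLYPT representation with loop value $\delta$. These representations of $F$ are therefore irreducible, and inequivalent for different $r$. In particular the family studied in \cite{ABC} contains infinitely many classes of irreducible representations.
\end{remark}

\end{document}
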